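# Constant Metric Distortion for Matching in Every Fixed Dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

In metric matching with ordinal preferences, $n$ agents and $n$ items lie in an unknown metric space, and a mechanism must find a cheap perfect matching from the agents' rankings alone. Its *distortion* is the worst-case ratio of its expected cost to the optimum. Distortion 3 is attainable on the line. Already in the plane, the best known bound was the $O(n^{0.793})$ that holds in arbitrary metrics.

We show that the distortion is bounded by a constant in every fixed dimension. More generally, if the items have doubling constant $\Lambda$, some randomized mechanism has distortion at most $2^{O(\Lambda^3)}$, regardless of $n$ and of where the agents are. The constant must grow at least linearly with $\Lambda$. The proof shows that, up to a constant factor, the optimal matching cost is additive over doubling metrics that induce the same rankings. The mechanism is obtained by a minimax argument and is not claimed to be efficient.

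## 1 Introduction

A school district that assigns children to seats usually sees only ranked lists. It cannot tell whether a family's second choice is around the corner or across town. The schools, however, are not arbitrary objects: they sit on a map, or differ along a handful of attributes. One would hope that such structure limits what is lost by ignoring the strength of preferences.

This loss is measured by *distortion* (Procaccia and Rosenschein, 2006), and by *metric distortion* when costs are distances in an unknown metric space (Anshelevich et al., 2015). Determining the metric distortion of matching is a prominent open problem (Anshelevich et al., 2021). Caragiannis et al. (2024) proved that Random Serial Dictatorship has distortion $O(n)$. Anari et al. (2023) proved that every mechanism has distortion $\Omega(\log n)$. Charikar et al. (2026) recently obtained the first sublinear upper bound, $O(n^{\log_4 3})$.

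The line behaves very differently. Filos-Ratsikas et al. (2025) gave a mechanism with the optimal distortion 3. Hastings and Richter (2026) found a large family of matchings with this guarantee and used it to incorporate predictions. Both works recover the left-to-right order of the items and match in that order, an approach with no counterpart in two dimensions. To our knowledge, nothing better than the general bound was known for the plane.

Hastings and Richter propose studying how distortion depends on the richness of the underlying space. We take up the first question this raises: is constant distortion special to the line, or does it hold in every low-dimensional space?

### 1.1 Our Contributions

We prove that it holds in every fixed dimension. Call a metric *$\Lambda$-doubling on the items* if every set of items of diameter $D$ is a union of at most $\Lambda$ sets of diameter at most $D/2$.

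**Theorem 1.** *For every integer $\Lambda\ge2$ there are a constant $C_\Lambda=2^{O(\Lambda^3)}$ and a randomized ordinal mechanism whose distortion is at most $C_\Lambda$, for every $n$, on all metrics that are $\Lambda$-doubling on the items.*

Subsets of a $k$-dimensional normed space are $9^k$-doubling. The distortion in $\mathbb R^k$ is therefore bounded in terms of $k$ alone, under any norm. The mechanism needs to know $\Lambda$, but not the space or any location in it.

Some dependence on dimension is necessary. The hard instances of Anari et al. (2023) with $n=2^{\Lambda-1}$ force distortion $\Lambda$ and place the items at only $\Lambda$ locations, so $C_\Lambda\ge\Lambda$. For $\Lambda=2^k$ these instances embed in $\ell_\infty^k$, using the vertices and the center of a cube.

By a minimax argument, it suffices to bound the optimum of a *sum* of consistent metrics by the sum of their optima (Theorem 2). There are two obstacles.

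First, items submit no rankings, and an item may be near different agents in different metrics. Section 3 uses doubling to show that the items can nevertheless be moved, at small total cost, to points whose rankings we know.

Second, a dual solution for the sum must be divided among the summands without losing a constant at each distance scale. Section 4 builds one auxiliary metric in which almost all summands are locally concave, and splits the dual solution along it. An exchange argument on alternating cycles handles the exceptions.

### 1.2 Related Work

**Ordinal matching.** Anshelevich and Zhu (2021) obtain distortion 3 when the distances between items are known, and Gkatzelis et al. (2026) go below 3 with further information. We assume no cardinal information. Hastings and Ramakrishnan (2025) study fairness objectives, and Haqi and Oveis Gharan (2026) derandomize mechanisms with polylogarithmic loss.

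**Dimension.** Anagnostides et al. (2022) related the distortion of voting rules to the doubling dimension. In online matching, doubling metrics admit a logarithmic competitive ratio (Gupta and Lewi, 2012), but a constant ratio is impossible even on the line (Peserico and Scquizzato, 2023).

**Techniques.** Several ingredients adapt known ideas.

- Lemma 3 combines the move to top choices of Anshelevich and Zhu (2021) with the greedy clustering used in facility location (Shmoys et al., 1997).
- Lemma 7 is a robust, vector-valued version of the metrization lemma of Frink (1937).
- Lemma 9 is modeled on the $K$-divisibility theorem of interpolation theory (Brudnyi and Krugljak, 1991).
- Lemma 10 uses a stopping-time decomposition of the kind common in harmonic analysis (e.g., Lerner, 2010).

We prove every version we need. The only outside tools are separation of convex sets and linear programming duality.

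## 2 Preliminaries

Let $A$ be a set of $n$ agents and $B$ a set of $n$ items. An instance $\sigma$ gives each agent $a$ a strict ranking $\succ_a$ of $B$, whose first item is $\operatorname{top}(a)$.

**Metric spaces.** Metrics on $A\cup B$ may place distinct points at distance zero. A metric $d$ is *consistent* with $\sigma$ if $b\succ_a b'$ implies $d(a,b)\le d(a,b')$. Let $\mathcal D_\Lambda(\sigma)$ be the set of consistent metrics that are $\Lambda$-doubling on the items. It is closed under scaling, but not under sums.

**Distortion.** For a perfect matching $M$, let $\operatorname{cost}(M,d)=\sum_a d(a,M(a))$, and let $\operatorname{OPT}(d)$ be the minimum cost. We seek a random matching $M$, depending only on $\sigma$ and $\Lambda$, with $\mathbb E[\operatorname{cost}(M,d)]\le C_\Lambda\operatorname{OPT}(d)$ for all $d\in\mathcal D_\Lambda(\sigma)$.

**Theorem 2** (Approximate additivity). *If $d_1,\dots,d_m\in\mathcal D_\Lambda(\sigma)$, then*
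$$\operatorname{OPT}(d_1+\dots+d_m)\le C_\Lambda\sum_i\operatorname{OPT}(d_i),\qquad C_\Lambda=2^{O(\Lambda^3)}.$$

*Proof of Theorem 1 from Theorem 2.* To each $d\in\mathcal D_\Lambda(\sigma)$ associate the vector $(\operatorname{cost}(M,d)-C_\Lambda\operatorname{OPT}(d))_M$, indexed by perfect matchings. By Theorem 2, the convex cone generated by these vectors misses the open positive orthant. A separating hyperplane gives a probability vector whose inner product with each of them is at most zero. The mechanism samples from this vector. ∎

**Notation.** From now on, fix $d_1,\dots,d_m$ and put $d=\sum_i d_i$. Let $M_i$ be optimal for $d_i$, and let $Z=\sum_i\operatorname{OPT}(d_i)$. We write $\operatorname{diam}$ for diameter in $d$ and $\operatorname{diam}_i$ for diameter in $d_i$. Let $\mathbf d(x,y)=(d_i(x,y))_i$. Inequalities, maxima and positive parts of vectors are coordinatewise, and $\|\cdot\|$ is the $\ell_1$ norm.

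The letter $C$ denotes absolute constants that may change from line to line. We set
$$H=C_*\Lambda^4,\qquad K=H^2,\qquad \eta=\frac1{10K},$$
where the large absolute constant $C_*$ is chosen last. No constant $C$ depends on it.

Relocating agents and items through a total $d$-distance $D$ changes each of $\operatorname{OPT}(d)$ and $Z$ by at most $D$. We may therefore relocate points whenever $D\le2^{O(\Lambda^3)}Z$.

### 2.1 Preliminary Lemmas

The proofs of the next two lemmas are in Appendix B.

**Lemma 3** (Anchors). *After relocating agents through total distance at most $3Z/\eta$, we may assume the following. There is a set $X\subseteq B$ of* anchors*, and for each $x\in X$ an agent $a_x$ with $\operatorname{top}(a_x)=x$. Every agent has the location and ranking of some $a_x$. With $\boldsymbol\delta_x=2\mathbf d(a_x,x)$ and $\delta_x=\|\boldsymbol\delta_x\|$, all distinct anchors $x,y$ satisfy*
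$$d(x,y)>0\quad\text{and}\quad\delta_x\le\eta\,d(x,y).\tag{1}$$

Henceforth $M_i$ and $Z$ refer to this modified instance. The *anchor of an agent* is its top item. We write $\succ_x$ for the ranking of $a_x$, and $\delta_x^i$ for the $i$th coordinate of $\boldsymbol\delta_x$. By the triangle inequality,
$$y\succeq_x z\ \Longrightarrow\ \mathbf d(x,y)\le\mathbf d(x,z)+\boldsymbol\delta_x.\tag{2}$$
If $x$ ranks every item of a set $S$ weakly above an item $w$, then
$$\operatorname{diam}_iS\le2d_i(a_x,w)\le2d_i(x,w)+\delta^i_x.\tag{3}$$
In particular, $\operatorname{diam}S\le3d(x,w)$ if $w$ is an anchor other than $x$.

The next lemma is our only use of doubling.

**Lemma 4** (Nested sets grow geometrically). *Let $S_1\subseteq\dots\subseteq S_N\subseteq B$. Let $z_l\in S_l$ be anchors such that $z_l$ ranks all of $S_l$ above $z_{l'}$ whenever $l<l'$.*

*(a) For each $i$, the sum of $\operatorname{diam}_iS_l$ over those $l$ with $\delta^i_{z_l}\le\frac14\operatorname{diam}_iS_l$ is at most $2\Lambda^3\operatorname{diam}_iS_N$.*

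*(b) If every $S_l$ contains at least two anchors, then $\sum_l\operatorname{diam}S_l\le9\Lambda^3\operatorname{diam}S_N$.*

## 3 Moving the Items to Anchors

Let $r_b=\min_{x\in X}d(x,b)$. An item that is close to its partner in every $M_i$ may still have large $r_b$, because the partner changes with $i$. We show that this cannot happen too often.

### 3.1 Clusters

Write $c_i(\cdot)$ for the $d_i$-length of the edge of $M_i$ at a given agent or item. Let $R$ be an integer power of $1000$, and call an item $b$ *$(i,R)$-short* if $c_i(b)\le R$.

A *cluster of type $(i,R)$* is a nonempty set $S$ of $(i,R)$-short items such that $\operatorname{diam}_iS\le20R$ and every other $(i,R)$-short item is at $d_i$-distance more than $100R$ from $S$. We regard the type as part of the cluster. To a cluster we associate three sets:

- $Y$, the agents matched to $S$ by $M_i$;
- $T$, the union of $S$ and the anchors of the agents in $Y$;
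- $U$, the items within $d_i$-distance $50R$ of $S$.

Then $T\subseteq U$, and no item of $U\setminus S$ is $(i,R)$-short. Distinct clusters of the same type have disjoint sets $U$. In $d_i$, an agent of $Y$ is within $23R$ of every item of $T$, and farther than $49R$ from every item outside $U$. Hence
$$\text{every agent of }Y\text{ ranks all of }T\text{ above every item outside }U.\tag{4}$$

Put $\epsilon=1000^{-200\Lambda^3}$. The following lemma is proved in Appendix C.

**Lemma 5** (Finding a cluster). *Let $b$ be an item, $z$ the anchor of $M_i(b)$, and $x$ an anchor. Suppose that $c_i(b)<\epsilon\,d_i(x,b)$ and $d(x,b)\le6d(z,b)$. Then $b$ lies in a cluster of type $(i,R)$ with $R\ge\epsilon\,d_i(x,b)$ and $x\notin U$.*

### 3.2 The Cost of Moving

**Proposition 6.** $\sum_b r_b\le2^{O(\Lambda^3)}Z$.

*Proof.* For each item $b$ with $r_b>0$, we run a random walk on the anchors. It produces clusters $\mathcal C_1,\mathcal C_2,\dots$, and we write $Y_s,T_s,U_s$ for the sets associated with $\mathcal C_s$.

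> Start at an anchor $x_0$ with $d(x_0,b)=r_b$. In round $t=0,1,\dots$, draw an index $j$ with probability $d_j(x_t,b)/d(x_t,b)$. Stop with the first of these outcomes that applies.
>
> 1. *Paid:* $c_j(b)\ge\epsilon\,d_j(x_t,b)$.
> 2. *Noisy:* $\delta^j_{x_s}>\frac14d_j(x_t,b)$ for some $s<t$.
> 3. *Escape from $\mathcal C_s$:* $M_j(b)\notin Y_s$ for some $1\le s\le t$.
>
> If none applies, let $x_{t+1}$ be the anchor of $M_j(b)$. Let $\mathcal C_{t+1}$ be the cluster given by Lemma 5 for $i=j$ and $x=x_t$.

**The walk is well defined and short.** For $1\le s\le t$, the point $x_t$ is the anchor of an agent in $Y_s$. So $x_t\in T_s$, and by (4) it ranks $T_s$ above $x_{s-1}$. Taking $s=1$ gives
$$\operatorname{diam}T_1\le3d(x_t,x_0)\le6d(x_t,b).$$
Since $T_1$ contains $b,x_1,x_2,\dots$, and $x_0$ is a nearest anchor,
$$d(x_s,b)\le6d(x_t,b)\qquad(s\ge0,\ t\ge1).\tag{5}$$
The same reasoning applies to $x_{t+1}$ before Lemma 5 is invoked, since $M_j(b)\in Y_1$ when $t\ge1$. For $t=0$ we use the choice of $x_0$. Thus the hypotheses of that lemma hold.

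Suppose the walk reaches $x_N$. The anchors visited are distinct, because $x_t\in U_s$ and $x_{s-1}\notin U_s$ for $s\le t$. The sets $\{b,x_t,\dots,x_N\}$, with anchors $x_t$, for $t=N-1,\dots,1$, satisfy the hypotheses of Lemma 4(b). Their diameters lie between $\frac16\operatorname{diam}T_1$ and $\operatorname{diam}T_1$. Hence $N-1\le54\Lambda^3$, and there are at most $N_0=60\Lambda^3$ rounds.

**Noisy and paid outcomes.** For $s<t$, (1) and (5) give $\delta_{x_s}\le7\eta\,d(x_t,b)$. So the walk ends as noisy with probability at most $28\eta N_0^2\le\frac12$. Each round is paid with probability at most $\sum_jc_j(b)/(\epsilon r_b)$. Consequently,
$$\tfrac12\sum_br_b\le\frac{N_0Z}\epsilon+\sum_br_b\Pr[b\text{ escapes}].\tag{6}$$

**Escapes.** Call a pair $(\mathcal C,j)$ *active* if some run, for some item, ends by escaping from $\mathcal C$ with index $j$. For such a pair, write $\Delta=\operatorname{diam}T$ and $\Delta_j=\operatorname{diam}_jT$.

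Take one such run, with $\mathcal C=\mathcal C_s$ and last round $t$, and set $z=x_{s-1}\notin U$. We have $b,x_t\in T$, and the last round was not noisy. Together with (4) and (5), this gives
$$\delta^j_z\le\tfrac14\Delta_j,\qquad\tfrac13\Delta\le d(x,z)\le7\Delta\quad\text{for every anchor }x\text{ of an agent in }Y.\tag{7}$$
Thus $\delta_x,\delta_z\le7\eta\Delta$. By (3), it follows that $\sum_{j'}\operatorname{diam}_{j'}T\le3\Delta$.

Let $\mathcal C$ have type $(i,R)$. For any item $b$, Lemma 5 gives $\Pr[\mathcal C_s=\mathcal C]\le R/(\epsilon r_b)$. In any later round $t\ge s$ we have $\Delta\le3d(x_t,x_{s-1})\le21d(x_t,b)$, so $j$ is drawn with probability at most $21\Delta_j/\Delta$. Therefore
$$\sum_br_b\Pr[b\text{ escapes}]\le\frac{21N_0^2}\epsilon\sum_{(\mathcal C,j)\text{ active}}\frac{R\Delta_j}\Delta\,\bigl|\{b\in S:M_j(b)\notin Y\}\bigr|.\tag{8}$$
Since $|S|=|Y|$, the last factor equals the number of agents of $Y$ that $M_j$ matches outside $S$. This is at most
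$$|U\setminus S|+|\{a\in Y:M_j(a)\notin U\}|.$$
We bound the two contributions to the sum in (8) separately.

*Items of $U\setminus S$.* Summing over $j$ gives at most $3R\,|U\setminus S|$ for each cluster. For fixed $i$ and $R$, an item $b'$ is counted at most once, and only if $R<c_i(b')$. The total is at most $6Z$.

*Agents matched outside $U$.* Fix $j$ and an agent $a$ with anchor $x$. Consider the active pairs $(\mathcal C,j)$ with $a\in Y$ and $M_j(a)\notin U$. By (3) and (4), each has $\Delta_j\le2c_j(a)$.

Group these pairs by the integer $k$ with $2^{k-1}<\Delta\le2^k$. Let $B_k$ be the set of items within $d$-distance $7\cdot2^k$ of $x$, and let $w$ be the item of $B_k$ that $a$ ranks lowest. For a cluster of type $(i,R)$ in group $k$, the anchor $z$ of (7) lies in $B_k\setminus U$. Hence $R\le d_i(a,z)\le d_i(a,w)$. At most one cluster of each type has $a\in Y$, so the radii $R$ in group $k$ sum to at most $2d(a,w)\le16\cdot2^k$.

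Group $k$ therefore contributes at most $32D_k$, where $D_k$ is the largest $\Delta_j$ in the group. Let $z_k$ be the anchor given by (7) for a pair attaining $D_k$. Then $z_k\in B_k$ and
$$\delta^j_{z_k}\le\tfrac14D_k\le\tfrac14\operatorname{diam}_jB_k.$$
If $k'\ge k+8$, then $d(z_k,z_{k'})>35\cdot2^k$, while all of $B_k$ is within $14\cdot2^k$ of $z_k$. By (2), $z_k$ ranks all of $B_k$ above $z_{k'}$.

Let $k^*$ be the last nonempty group. A set $T$ from that group contains an item at distance more than $2^{k^*-2}$ from $x$. If $k\le k^*-8$, then $a$ ranks all of $B_k$ above that item, and hence above $M_j(a)$. So $\operatorname{diam}_jB_k\le2c_j(a)$ for these $k$.

Apply Lemma 4(a) to each residue class of these $k$ modulo 8, and use $D_k\le2c_j(a)$ for the at most eight remaining groups. This gives $\sum_kD_k\le C\Lambda^3c_j(a)$. Summing over $a$ and $j$ gives $C\Lambda^3Z$.

Substituting both bounds in (8) and then (6) proves the proposition. ∎

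## 4 Matching between Anchors

Move each agent to its anchor and each item to a nearest anchor. By Proposition 6, the total movement is at most $2^{O(\Lambda^3)}Z$. We retain the rankings $\succ_x$, restricted to $X$.

Let $\mu(x)$ be the number of agents minus the number of items now at $x$. Cancelling collocated agents and items leaves every optimum unchanged, by the triangle inequality. Write $W(d)$ and $W(d_i)$ for the resulting optima. We will show that
$$W(d)\le CH\log H\sum_iW(d_i),\tag{9}$$
which implies Theorem 2. We may assume $|X|\ge2$.

### 4.1 A Common Metric

A *pair* is a two-element subset of $X$. For pairs $f=\{x,y\}$ and $e=\{x,z\}$, define
$$u=\frac{d(e)}{d(f)},\qquad\varepsilon=\frac{\|(\mathbf d(e)-2\mathbf d(f))^+\|}{d(f)},\qquad\Gamma(f,e)=\frac32+\frac u4+K\varepsilon.$$
Note that $u\le2+\varepsilon$. We allow a *step* from $f$ to $e$, with *pivot* $x$, in two cases:

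- $\varepsilon\le1/K$, which implies $\Gamma\le4$;
- $z$ is the anchor immediately below $y$ in $\succ_x$.

By (1) and (2), a step from $\{x,y\}$ to $\{x,z\}$ is of the first kind whenever $z\succ_xy$. Hence every pair can reach every other pair by a sequence of steps.

Fix a *root* $\{p,y\}$, where $y$ is the anchor that $p$ ranks last. Let $q(f)$ be the maximum of $\prod1/\Gamma$ over all sequences of steps from $f$ to the root, and put $q(x,x)=0$. The maximum exists because $\Gamma\ge3/2$. Every step from $f$ to $e$ satisfies $q(e)\le\Gamma(f,e)\,q(f)$.

The proofs of Lemmas 7–10 are in Appendix D.

**Lemma 7** (Paths). *For every sequence $z_0,\dots,z_N$ of anchors, every $i$, and every $\lambda>0$:*

*(a)* $q(z_0,z_N)\le C\sum_lq(z_{l-1},z_l)$;

*(b)* $\min\{d_i,\lambda q\}(z_0,z_N)\le C\sum_l\min\{d_i,\lambda q\}(z_{l-1},z_l)+C\sum_{0<l<N}\delta^i_{z_l}$.

Let $\rho$ be the shortest-path metric on $X$ with edge lengths $q$. By part (a), and since steps of the first kind have $\Gamma\le4$, there is an absolute constant $\kappa\ge2$ with
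$$\rho\le q\le\kappa\rho,\qquad y\succeq_xz\ \Longrightarrow\ \rho(x,y)\le\kappa\rho(x,z).\tag{10}$$
In particular, part (b) holds with $\rho$ in place of $q$.

The next lemma says that the ratios $d_i/\rho$ cannot grow much as we move away from a point, apart from a small total error.

**Lemma 8** (Slopes). *Let $x\ne y$ be anchors and $2\le h\le H$. There is a vector $\boldsymbol\tau\ge0$ with $\|\boldsymbol\tau\|\le\frac Ch\cdot\frac{d(x,y)}{\rho(x,y)}$ such that, for all anchors $z,w$ with $y\succeq_xz$,*
$$\frac{\mathbf d(x,w)}{\max\{\rho(x,w),\rho(x,z)\}}\le Ch\,\frac{\mathbf d(x,z)+\boldsymbol\delta_x}{\rho(x,z)}+\boldsymbol\tau.$$

### 4.2 Splitting the Dual Solution

By linear programming duality, there is a function $\phi:X\to\mathbb R$ with $|\phi(x)-\phi(y)|\le d(x,y)$ and $\sum_x\mu(x)\phi(x)=W(d)$. If $\phi$ were a sum of functions with bounded Lipschitz constants for the respective $d_i$, we would be done. We obtain such a decomposition up to a small error.

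**Lemma 9** (Splitting). *There are functions $g_1,\dots,g_m$ with $\sum_ig_i-\phi$ constant, and a number $1\le L\le CH\log H$, with the following property. For all anchors $x\ne y$ there is a vector $\boldsymbol\tau(x,y)\ge0$ with*
$$\|\boldsymbol\tau(x,y)\|\le C\,\frac{\log H}H\cdot\frac{d(x,y)}{\rho(x,y)}$$
*such that, for every $i$ and every anchor $z$ with $y\succeq_xz$,*
$$|g_i(x)-g_i(z)|\le\tfrac L4\bigl(d_i(x,z)+\delta^i_x\bigr)+\rho(x,z)\,\tau_i(x,y).$$
*Moreover, for $s\ge\rho(x,y)$, the $\rho$-ball of radius $s$ about $x$ has $d$-diameter at most $Cs\,d(x,y)/\rho(x,y)$.*

We have no control over these errors on the edges of a matching that is optimal for $d_i$. The next lemma charges them instead to one matching shared by all $i$.

Call an anchor $z$ *$i$-bad for $x$* if $|g_i(x)-g_i(z)|>\frac L2d_i(x,z)$. With $\max\emptyset=0$, define
$$\xi_i(x,s)=\max_{z\text{ is }i\text{-bad for }x}|g_i(x)-g_i(z)|\cdot\min\Bigl\{1,\frac s{\rho(x,z)}\Bigr\}.$$

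**Lemma 10** (Exchange). *For every $i$ and every perfect matching $M$ of the remaining agents and items,*
$$\sum_x\mu(x)g_i(x)\le CL\Bigl(W(d_i)+\sum_x|\mu(x)|\,\delta^i_x\Bigr)+C\sum_{\{x,y\}\in M}\bigl(\xi_i(x,\rho(x,y))+\xi_i(y,\rho(x,y))\bigr).$$

### 4.3 Proof of Approximate Additivity

*Proof of Theorem 2.* Fix anchors $x\ne y$ and put $s=\rho(x,y)$. We first show that
$$\sum_i\xi_i(x,s)\le C\Lambda^3\,\frac{\log H}H\,d(x,y).\tag{11}$$

If $z$ is $i$-bad for $x$ and $y'\succeq_xz$, where $y'\neq x$, then Lemma 9 gives
$$|g_i(x)-g_i(z)|\le\tfrac L2\delta^i_x+2\rho(x,z)\,\tau_i(x,y').$$
For $z$ with $y\succeq_xz$, we take $y'=y$. We group the remaining anchors $z\ne x$ by the integer $k$ with $2^{k-1}<\rho(x,z)\le2^k$. For group $k$, we take $y'=y_k$, the member that $x$ ranks highest. This gives
$$\xi_i(x,s)\le\tfrac L2\delta^i_x+2s\,\tau_i(x,y)+4\sum_k\rho(x,y_k)\,\tau_i(x,y_k).$$
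Summing over $i$ and using $L\eta\le C\log H/H$, we obtain
$$\sum_i\xi_i(x,s)\le C\,\frac{\log H}H\Bigl(d(x,y)+\sum_kd(x,y_k)\Bigr).$$

Let $S_k\subseteq X$ be the $\rho$-ball of radius $2^k$ about $x$. By (10), there is an absolute constant $k_0$ such that $y_k$ ranks all of $S_k$ above $y_{k'}$ whenever $k'\ge k+k_0$. Also by (10), every nonempty group has $2^k\le2\kappa s$. So $\operatorname{diam}S_k\le Cd(x,y)$ by the last part of Lemma 9. Applying Lemma 4(b) to each residue class modulo $k_0$ gives $\sum_kd(x,y_k)\le C\Lambda^3d(x,y)$. This proves (11).

Now let $M$ be optimal for $d$. Each of its edges joins distinct anchors, so (1) gives $\sum_x|\mu(x)|\delta_x\le2\eta W(d)$. Sum Lemma 10 over $i$. Since $\sum_x\mu(x)=0$, the left side becomes $W(d)$, and
$$W(d)\le CL\sum_iW(d_i)+C\Lambda^3\,\frac{\log H}H\,W(d).$$
For $H=C_*\Lambda^4$ with $C_*$ large enough, the last coefficient is at most $\frac12$. This proves (9). Undoing the relocations proves the theorem. ∎

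## 5 Discussion

Constant distortion does not depend on the linear order available in one dimension. A bound on the dimension of the items is enough.

Our guarantee is weaker than the one on the line in several respects. The mechanism is randomized, it concerns total cost only, and we do not know how to compute its lottery in polynomial time. Removing any of these restrictions would be interesting. So would closing the gap between $\Lambda$ and $2^{O(\Lambda^3)}$. The exponential loss arises only in Section 3, since the loss in Section 4 is polynomial in $\Lambda$.

The learning-augmented question of Hastings and Richter (2026) now has a natural form in the plane: can a mechanism be optimal when a predicted matching is correct, and keep constant distortion when it is not?

## A AI Disclosure

An AI model developed these results and wrote this paper. The proofs have not been refereed or formally verified.

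## B Missing Proofs from Section 2

*Proof of Lemma 3.* Let $\ell_a=d(a,\operatorname{top}(a))$. Since $d_i(a,\operatorname{top}(a))\le d_i(a,M_i(a))$ for each $i$, we have $\sum_a\ell_a\le Z$.

Scan the agents in nondecreasing order of $\ell_a$. If some earlier leader $a'$ has $d(\operatorname{top}(a),\operatorname{top}(a'))\le2\ell_a/\eta$, replace $a$ by a copy of $a'$. This moves $a$ by at most $2\ell_a/\eta+2\ell_a\le3\ell_a/\eta$. Otherwise, make $a$ a leader.

The top items of two leaders $a,a'$ are at distance more than $2\max\{\ell_a,\ell_{a'}\}/\eta$. Taking these top items as anchors gives (1). Every $d_i$ remains consistent, and no item moves. ∎

*Proof of Lemma 4.* (a) Write $D_l=\operatorname{diam}_iS_l$, and consider only indices with $\delta^i_{z_l}\le D_l/4$. Some item of $S_l$ is at $d_i$-distance at least $D_l/2$ from $z_l$. So (2) gives $d_i(z_l,z_{l'})\ge D_l/4$ for all $l'>l$.

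Thus the anchors $z_l$ with $D/2<D_l\le D$ are more than $D/8$ apart and lie in a set of diameter at most $D$. By doubling, there are at most $\Lambda^3$ of them. Summing over $D=2^{-k}D_N$ for $k\ge0$ proves the claim.

(b) By (1), $\delta_{z_l}\le\eta\operatorname{diam}S_l$. By (3), $\sum_i\operatorname{diam}_iS_N\le3\operatorname{diam}S_N$. Part (a) now gives
$$\sum_l\operatorname{diam}S_l\le\sum_{i,l}\operatorname{diam}_iS_l\le6\Lambda^3\operatorname{diam}S_N+4\eta\sum_l\operatorname{diam}S_l.$$
Rearranging finishes the proof. ∎

## C Missing Proofs from Section 3

*Proof of Lemma 5.* Let $R_1<\dots<R_N$ be the powers of $1000$ in the interval $[\epsilon\,d_i(x,b),\,d_i(x,b)/1000]$. Then $N\ge200\Lambda^3-1$ and $c_i(b)\le R_1$.

Suppose that, for some $l$, no $(i,R_l)$-short item has $d_i$-distance from $b$ in $(10R_l,110R_l]$. Then the $(i,R_l)$-short items within $10R_l$ of $b$ form a cluster containing $b$. Its set $U$ lies within $60R_l$ of $b$, so $x\notin U$, and we are done.

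Otherwise, choose such an item for each $l$, and let $z_l$ be the anchor of its partner in $M_i$. Then
$$8R_l<d_i(z_l,b)\le112R_l,\qquad d_i(a_{z_l},b)\le111R_l.$$
Let $S_l$ be the set of items within $d_i$-distance $112R_l$ of $b$. The agent $a_{z_l}$ is within $223R_l$ of every item of $S_l$, and farther than $7000R_l$ from $z_{l'}$ for $l'>l$. Each $S_l$ contains $z_l$ and also the anchor $z$, which is distinct from $z_l$ because $d_i(z,b)\le2R_1$. So Lemma 4(b) applies.

Every $S_l$ has $\operatorname{diam}S_l\ge d(z,b)>0$. Since $d_i(a_z,b)\le R_1$ and $d_i(x,b)\ge1000R_N$, the anchor $z$ ranks all of $S_N$ above $x$. Hence
$$\operatorname{diam}S_N\le3d(z,x)\le21d(z,b).$$
Lemma 4(b) gives $N\le189\Lambda^3$, a contradiction. ∎

## D Missing Proofs from Section 4

### D.1 Proof of Lemma 7

After erasing loops, we may assume that $z_0,\dots,z_N$ are distinct and $N\ge1$. For a subpath $I=[s,t]$, we evaluate $\mathbf d$ and $q$ on its endpoints $\{z_s,z_t\}$. Define
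$$\Phi(I)=\frac1{q(I)}\Bigl(1-K\,\frac{\delta_{z_s}+\delta_{z_t}}{d(I)}\Bigr).$$
By (1), $0.8\le q(I)\Phi(I)\le1$.

**Splitting subpaths.** Call $I$ *terminal* if it is a single edge, or $z_{s+1}$ ranks $z_t$ above $z_s$, or $z_{t-1}$ ranks $z_s$ above $z_t$. In the last two cases, (2) gives $\mathbf d(I)\le2\mathbf d(f)+\boldsymbol\delta_y$, where $f$ is an end edge of $I$ and $y$ is its inner endpoint. The step from $f$ to $I$ is then of the first kind, so $q(I)\le4q(f)$.

If $I$ is not terminal, there is an index $k$ with $s<k<t-1$ such that $z_k$ prefers $z_s$ to $z_t$, while $z_{k+1}$ prefers $z_t$ to $z_s$. Give $I$ the two children $[s,k+1]$ and $[k,t]$. Each child $J$ has one endpoint $p$ inherited from $I$ and one new endpoint $y$. By (2),
$$\mathbf d(I)\le2\mathbf d(J)+\boldsymbol\delta_y.\tag{12}$$

Starting from $[0,N]$, this defines a finite binary tree. Two siblings share exactly one edge. That edge is not an end edge of their parent, but it is an end edge of every descendant that contains it. So each edge is shared at most once, and it lies in at most two leaves.

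**One split.** For a child $J$ of $I$, put $u=d(I)/d(J)$ and $\gamma=K\delta_p/d(I)\le\frac1{10}$. Put also $\zeta=\delta_y/d(J)\le\eta$. By (12), the step from $J$ to $I$ is allowed and has $\varepsilon\le\zeta$. With $\Gamma_0=\frac32+\frac14\min\{u,2\}$, we have $\Gamma\le\Gamma_0+(K+\frac14)\zeta$. Hence
$$q(I)\Phi(J)\le\Gamma\,(1-\gamma u-K\zeta)\le\Gamma_0(1-\gamma u)\le2-4\gamma.$$
The last inequality is clear for $u\ge2$. For $u\le2$, the function $(\frac32+\frac u4)(1-\gamma u)$ is nondecreasing because $\gamma\le\frac1{10}$, and it equals $2-4\gamma$ at $u=2$.

The two children inherit the two endpoints of $I$. Summing over them gives
$$\Phi(J_1)+\Phi(J_2)\le4\Phi(I).\tag{13}$$

**Conclusion.** By (13) and the inequality of arithmetic and harmonic means, $1/\Phi(I)\le1/\Phi(J_1)+1/\Phi(J_2)$. Summing down the tree proves (a).

For (b), let $\Psi(I)=(1/d_i(I)+\Phi(I)/\lambda)^{-1}$, with $\Psi(I)=0$ when $d_i(I)=0$. This is within a factor of 2 of $\min\{d_i,\lambda q\}(I)$.

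Let $\widetilde\Psi(J)$ be the same expression for a child $J$, with $d_i(J)$ replaced by $d_i(J)+\delta^i_y/2$. Then $\widetilde\Psi(J)\le\Psi(J)+\delta^i_y/2$. If $\Psi(I)>0$, then (12) and (13) give $1/\widetilde\Psi(J_1)+1/\widetilde\Psi(J_2)\le4/\Psi(I)$. So in all cases
$$\Psi(I)\le\Psi(J_1)+\Psi(J_2)+\tfrac12\bigl(\delta^i_{z_k}+\delta^i_{z_{k+1}}\bigr).$$
Sum down the tree and use the bounds for terminal subpaths. Each edge and each interior vertex is charged a bounded number of times, which proves (b). ∎

### D.2 Proof of Lemma 8

Let $f_0=\{x,y\},f_1,\dots,f_N$ be a sequence of steps attaining $q(f_0)$. Let $u_l,\varepsilon_l,\Gamma_l$ be the parameters of the step out of $f_l$, and put $q_l=q(f_l)$. Then $q_{l+1}=\Gamma_lq_l\ge\frac32q_l$, so $q_0+\dots+q_l\le3q_l$. In particular, both points of $f_l$ are within $\rho$-distance $3q_l$ of $x$.

**Slopes along the sequence.** Define
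$$\mathbf s_l=\frac{\mathbf d(f_l)}{q_l},\qquad\mathbf e_l=\frac{(\mathbf d(f_{l+1})-2\mathbf d(f_l))^+}{q_{l+1}},\qquad\mathbf E=\sum_l\mathbf e_l.$$
Then
$$\mathbf s_{l+1}\le\frac2{\Gamma_l}\mathbf s_l+\mathbf e_l,\qquad\|\mathbf e_l\|=\frac{\varepsilon_l}{\Gamma_l}\|\mathbf s_l\|,\qquad\|\mathbf s_{l+1}\|=\frac{u_l}{\Gamma_l}\|\mathbf s_l\|.$$
The inequality $u\le2+\varepsilon$ implies $\Gamma-u\ge(K-1)\varepsilon$ and $\Gamma\ge(2+u)/2\ge\sqrt{2u}$. So the norms $\|\mathbf s_l\|$ are nonincreasing, and
$$\|\mathbf E\|\le\frac{2\|\mathbf s_0\|}K,\qquad\|(\mathbf s_{l+1}-\mathbf s_l)^+\|\le2(\|\mathbf s_l\|-\|\mathbf s_{l+1}\|),\qquad\frac2{\Gamma_l}\le\frac{\|\mathbf s_l\|}{\|\mathbf s_{l+1}\|}.$$

Let $\mathbf s^*$ be the coordinatewise maximum of those $\mathbf s_l$ with $\|\mathbf s_l\|<\|\mathbf s_0\|/h$, or zero if there are none. The second inequality gives $\|\mathbf s^*\|\le3\|\mathbf s_0\|/h$. For the other indices $l$, we iterate the recurrence using the third inequality. Together these give
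$$\mathbf s_l\le h(\mathbf s_k+\mathbf E)+\mathbf s^*\qquad(k\le l).\tag{14}$$

Call a step *long* if $\Gamma>\gamma$, where now $\gamma=4\kappa^2$. A long step is of the second kind. It at least halves $\|\mathbf s_l\|$, since $u\le2+\Gamma/K\le\Gamma/2$.

Let $\mathbf F$ be the sum of $\boldsymbol\delta_p/q_l$ over the long steps out of $f_l$, where $p$ is the pivot, together with $\boldsymbol\delta_p/q_N$ for the point $p$ that defines the root. By (1), $\|\mathbf F\|\le3\eta\|\mathbf s_0\|$. Since $h^2\le K$,
$$\|h\mathbf E+\mathbf s^*+\mathbf F\|\le\frac Ch\|\mathbf s_0\|\le\frac Ch\cdot\frac{d(x,y)}{\rho(x,y)}.$$
We take $\boldsymbol\tau$ to be a sufficiently large absolute constant times $h\mathbf E+\mathbf s^*+\mathbf F$.

**Distances to points of the sequence.** Fix $z$ with $y\succeq_xz$. Put $S=\rho(x,z)$ and $\mathbf v=\mathbf d(x,z)+\boldsymbol\delta_x$. We claim that every point $p$ of every $f_l$ satisfies
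$$\mathbf d(x,p)\le\mathbf v+3q_l\mathbf m,\qquad\text{where }\mathbf m=12\kappa h\,\mathbf v/S+2h\mathbf E+\mathbf s^*.\tag{15}$$

Let $k\ge1$ be the first index for which $f_k$ contains a point that $x$ ranks below $z$. For $l<k$, or if there is no such $k$, the claim follows from (2).

If $k$ exists, then $\mathbf d(f_{k-1})\le2\mathbf v$, and (10) gives $S\le3\kappa q_k$. So $\mathbf s_k\le12\kappa\mathbf v/S+\mathbf E$, and (14) gives $\mathbf s_l\le\mathbf m$ for all $l\ge k$. The triangle inequality along $f_k,\dots,f_l$ proves (15).

**Distance to $w$.** Put $S'=\max\{\rho(x,w),S\}$. By (10), $q_0\le\kappa^2S\le\gamma S'$. Let $l$ be the last index with $q_l\le\gamma S'$.

*Case 1: $l<N$ and the step out of $f_l$ is not long.* Then $\gamma S'<q_{l+1}\le\gamma^2S'$. Some point $p$ of $f_{l+1}$ has $\rho(x,p)\ge q_{l+1}/(2\kappa)>\kappa S'$, so $w\succ_xp$ by (10). Now (2) and (15) give
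$$\mathbf d(x,w)\le2\mathbf v+3\gamma^2S'\mathbf m.$$

*Case 2: $l=N$, or the step out of $f_l$ is long.* Write $f_l=\{p,y'\}$, where $p$ is the point defining the root or the pivot, respectively. We claim that $w\succeq_py'$. This is clear for the root. For a long step to $\{p,y''\}$, we have
$$\rho(p,w)\le3q_l+S'<4q_{l+1}/\gamma\le\rho(p,y'')/\kappa.$$
So $w\succ_py''$ by (10), and the claim follows because $y''$ is immediately below $y'$. Therefore
$$\mathbf d(x,w)\le2\mathbf d(x,p)+\mathbf d(x,y')+\boldsymbol\delta_p\le3\mathbf v+9\gamma S'\mathbf m+\gamma S'\mathbf F.$$

In both cases, dividing by $S'\ge S$ proves the lemma. ∎

### D.3 Proof of Lemma 9

**Concave envelopes.** For a pair $e=\{y,z\}$, put $|e|_x=\max\{\rho(x,y),\rho(x,z)\}$. Define
$$\sigma_i(x,s)=\max_e\frac{d_i(e)}{\max\{s,|e|_x\}},\qquad v_i(x,s)=s\,\sigma_i(x,s),\qquad V=\sum_iv_i.$$
In $s$, the function $\sigma_i$ is nonincreasing, while $v_i$ is continuous and nondecreasing. The function $V(x,\cdot)$ rises from $0$ to $V_\infty=\sum_i\operatorname{diam}_iX$. Since $|e|_x\le|e|_y+\rho(x,y)$,
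$$v_i(y,s)\le v_i(x,s+\rho(x,y)).\tag{16}$$

The triangle inequality gives $\sigma_i(x,s)\le2\max_wd_i(x,w)/\max\{s,\rho(x,w)\}$. So Lemma 8, with $h=2$ and $z=y$, yields
$$V(x,\rho(x,y))\le Cd(x,y).\tag{17}$$
The $\rho$-ball of radius $s$ about $x$ has $d$-diameter at most $V(x,s)$, and $V(x,s)/s$ is nonincreasing. This proves the last assertion of the lemma.

**Layers of $\phi$.** Let $\tilde\sigma(x,s)=\sum_i\max_ed_i(e)/(s+|e|_x)$. It lies between $V(x,s)/(2s)$ and $V(x,s)/s$. For $j\in\mathbb Z$, let $t_j(x)$ be the least $s\ge0$ with $\tilde\sigma(x,s)\le2^j$, and put $h_j(x)=2^jt_j(x)$.

The function $t_j$ is 1-Lipschitz for $\rho$. Since $s\tilde\sigma(x,s)$ is nondecreasing in $s$, the sequence $h_j(x)$ is nonincreasing in $j$. Moreover,
$$h_j(x)\le V(x,t_j(x))\le2h_j(x).$$

Set $\phi_j(x)=\min_y(\phi(y)+2^j\rho(x,y))$ and $\psi_j=\phi_{j+1}-\phi_j\ge0$. Then $\psi_j$ is $3\cdot2^j$-Lipschitz for $\rho$, and $\sum_j\psi_j=\phi-\min\phi$.

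The definition of $t_j$ gives $d(x,y)\le2^j(t_j(x)+\rho(x,y))$. So $\phi-\phi_j\le h_j$. In particular, $\psi_j\le h_j$, and
$$\sum_{j:\,h_j(x)\le\omega}\psi_j(x)\le\omega\qquad(\omega>0).\tag{18}$$

**Weights.** For $0<\omega\le V_\infty$, let $s(x,\omega)$ be the least $s$ with $V(x,s)=\omega$. Put $G_i(x,\omega)=v_i(x,s(x,\omega))$, so that $\sum_iG_i(x,\omega)=\omega$.

Let $r=\rho(x,y)$ and $s=s(x,\omega)$. By (16), $|s(y,\omega)-s|\le r$. So both $G_i(x,\omega)$ and $G_i(y,\omega)$ lie between $v_i(x,(s-2r)^+)$ and $v_i(x,s+2r)$. Considering $s\ge4r$ and $s<4r$ separately gives
$$|G_i(x,\omega)-G_i(y,\omega)|\le24\,r\,\sigma_i(x,\max\{r,s(x,\omega)\}).\tag{19}$$

For integers $k$ with $2^k\le V_\infty$, define
$$w_{ik}(x)=2^{1-k}\bigl(G_i(x,2^k)-G_i(x,2^{k-1})\bigr).$$
These weights are nonnegative, and $\sum_iw_{ik}(x)=1$.

Let $\chi_k(\omega)=(1-|\log_2\omega-k-2|)^+$, with $\chi_k(0)=0$. These functions sum to 1 for $\omega>0$, and $\chi_k(\omega)>0$ only if $2^{k+1}<\omega<2^{k+3}$. Define
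$$\psi_{jk}(x)=\psi_j(x)\,\chi_k(h_j(x)),\qquad g_i=\sum_{j,k}\psi_{jk}\,w_{ik}.$$
Then $\sum_ig_i=\phi-\min\phi$. By (18), $\sum_j\psi_{jk}\le2^{k+3}$.

**Increments.** We claim that for $r=\rho(x,y)>0$,
$$|g_i(x)-g_i(y)|\le Cr\Bigl(\sigma_i(x,r)+\sum_{j:\,t_j(x)\ge r}\sigma_i(x,t_j(x))\Bigr).\tag{20}$$
Write $t_j=t_j(x)$. Call $j$ *fine* if $t_j<4r$, and *coarse* otherwise.

*Fine indices.* Let $p\in\{x,y\}$. If $j$ is fine and $\psi_{jk}(p)>0$, then $2^k<h_j(p)\le V(p,5r)$. So the fine terms of $g_i(p)$ sum to at most
$$16\sum_{k:\,2^k<V(p,5r)}\bigl(G_i(p,2^k)-G_i(p,2^{k-1})\bigr)\le16\,v_i(p,5r)\le96\,r\,\sigma_i(x,r).$$

*Coarse indices.* Here $h_j(y)/h_j(x)\in[\frac34,\frac54]$. Hence $\psi_{jk}$ vanishes at both $x$ and $y$ unless
$$2^k<h_j(x)<11\cdot2^k,\tag{21}$$
which leaves at most four values of $k$ for each $j$. The difference between the $(j,k)$ terms at $x$ and $y$ is
$$\bigl(\psi_{jk}(x)-\psi_{jk}(y)\bigr)w_{ik}(x)+\psi_{jk}(y)\bigl(w_{ik}(x)-w_{ik}(y)\bigr).$$

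For the first part, $|\psi_{jk}(x)-\psi_{jk}(y)|\le3\cdot2^jr+Ch_j(x)\,r/t_j\le C2^jr$. By (21), $w_{ik}(x)\le22\,v_i(x,t_j)/h_j(x)$. The product is at most $Cr\sigma_i(x,t_j)$, as (20) allows.

For the second part, sum over $j$ first and apply (19). The total is at most
$$Cr\sum_k\sigma_i(x,\max\{r,s_k\}),\qquad s_k=s(x,2^{k-1}),$$
where the sum runs over the finitely many $k$ that satisfy (21) for some coarse index $j(k)$.

List these $k$ in one residue class modulo 6 as $k_1<k_2<\cdots$. By (21), the indices $j(k_l)$ are distinct, and
$$V(x,t_{j(k_l)})<22\cdot2^{k_l}<2^{k_{l+1}-1}.$$
Hence $s_{k_{l+1}}>t_{j(k_l)}$, and the term for $k_{l+1}$ is at most $\sigma_i(x,t_{j(k_l)})$. The term for $k_1$ is at most $\sigma_i(x,r)$. This proves (20).

**Conclusion.** Fix $x\ne y$ and put $\Sigma=d(x,y)/\rho(x,y)$. Let $\tau'_i$ be the sum of $\sigma_i(x,t_j)$ over those $j$ with $t_j>0$ and $2^j\le\Sigma/H$. Since $\sum_i\sigma_i(x,t_j)\le2^{j+1}$, we have $\|\boldsymbol\tau'\|\le4\Sigma/H$.

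Let $y\succeq_xz$ and $S=\rho(x,z)$. By (10) and (17), every $j$ with $t_j\ge S$ has $2^j\le V(x,S)/S\le C\Sigma$. So at most $C\log H$ such indices have $2^j>\Sigma/H$, and each has $\sigma_i(x,t_j)\le\sigma_i(x,S)$. Thus (20) gives
$$|g_i(x)-g_i(z)|\le CS\bigl(\log H\cdot\sigma_i(x,S)+\tau_i'\bigr).$$
Bounding $\sigma_i(x,S)$ by Lemma 8 with $h=H$ completes the proof. ∎

### D.4 Proof of Lemma 10

Fix $i$, and write $g=g_i$ and $\xi=\xi_i$. Let $M'$ attain $W(d_i)$. The union of $M'$ and $M$ is a collection of alternating cycles, in which a common edge counts as a cycle of length two. We treat each cycle separately.

Orient the cycle so that its $M'$-edges run from items to agents, and cut it open at one vertex. An *interval* is a subpath with at least one edge. Let $F'(I)$ and $F(I)$ be the sums of the increments of $g$ along the $M'$-edges and the $M$-edges of an interval $I$, respectively. On the whole path, $F'=-F$ is the contribution of the cycle to $\sum_x\mu(x)g(x)$.

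**Two measures of size.** Let $\operatorname{osc}(I)$ be the difference between the largest and smallest values of $g$ on $I$. Let $r(I)$ be the $\rho$-diameter of $I$, and let $\alpha(I)=L\operatorname{diam}_iI$. With $\max\emptyset=0$, define
$$\lambda(I)=\max\Bigl\{\frac{\operatorname{osc}(J)}{r(J)}:J\supseteq I,\ \operatorname{osc}(J)>\alpha(J)\Bigr\},\qquad\beta(I)=\lambda(I)\,r(I).$$
Then $|F'(I)+F(I)|\le\operatorname{osc}(I)\le\max\{\alpha(I),\beta(I)\}$. Passing to a subinterval cannot decrease $\lambda$.

If $\operatorname{osc}(J)>\alpha(J)$ and $x\in J$, then some $z\in J$ has $|g(x)-g(z)|\ge\operatorname{osc}(J)/2$, and this $z$ is $i$-bad for $x$. Hence
$$\beta(I)\le2\xi(x,r(I))\qquad\text{for every }x\in I.\tag{22}$$

Define the *price* of an $M'$-edge $e$ to be $\alpha(e)$. Define the price of an $M$-edge $e=\{x,y\}$ to be $\xi(x,\rho(e))+\xi(y,\rho(e))$, which is at least $\beta(e)$. Let $P$ be the sum of all prices on the cycle, plus $L\delta^i_x$ for each of its vertices $x$. It suffices to show that $|F'|\le CP$ on the whole path.

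**Subdividing an interval.** Suppose $I$ is cut into consecutive intervals $J$, and call the cut vertices *junctions*. We claim that, for an absolute constant $C_0\ge1$ and every $\theta>0$,
$$\min\{\alpha,\theta\beta\}(I)\le C_0\sum_J\min\{\alpha,\theta\beta\}(J)+C_0L\sum_{\text{junctions }x}\delta^i_x.\tag{23}$$

This is trivial if there is no junction or if $\lambda(I)=0$. Otherwise, choose a junction $x$, and let $w$ be the vertex of $I$ that $x$ ranks lowest. By (3) and (10),
$$\operatorname{diam}_iI\le2d_i(x,w)+\delta^i_x,\qquad r(I)\le2\kappa\rho(x,w).$$
Walk from $x$ through consecutive junctions to the piece containing $w$, and then to $w$. Applying Lemma 7(b) to this walk, with parameter $\theta\lambda(I)/L$, gives (23).

**The decomposition.** Let $\Theta=2C_0$. Call an interval *blue* if $\beta>\Theta\alpha$, and *red* if $\alpha>\Theta\beta$. No interval has both colors.

To process a non-blue interval *in mode 1*, scan it from left to right. If a blue subinterval starts at the current vertex, take the longest one as a *child* and jump to its end. Otherwise, take the next edge as a *leaf*. Processing a non-red interval *in mode 2* is the same, with red in place of blue. Blue children are processed in mode 2, and red children in mode 1. We start with the whole path, in a mode that is allowed for it.

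Children are proper subintervals, so the recursion ends. Each edge is a leaf exactly once, and each vertex is a junction of at most one processed interval.

In mode 1,
$$|F'(I)|\le\sum_{M'\text{-leaves }e}\operatorname{osc}(e)+\sum_{\text{children }J}\bigl(\operatorname{osc}(J)+|F(J)|\bigr).$$
Each of these leaves is not blue, so its oscillation is at most $\Theta$ times its price. In mode 2 the same holds with the two matchings interchanged. So, on the whole path,
$$|F'|\le\Theta P+\sum_J\operatorname{osc}(J),\tag{24}$$
where the sum runs over the children at all depths.

Let $\nu=\min\{\alpha,\beta\}$. Apply (23) to the subdivision of a child $I$. Use $\theta=1/\Theta$ if $I$ is blue, and use $\theta=\Theta$ and divide by $\Theta$ if $I$ is red. In both cases,
$$\nu(I)\le\tfrac12\sum_{\text{children }J\text{ of }I}\nu(J)+C_0\Bigl(\sum_{\text{leaves }e\text{ of }I}\operatorname{price}(e)+L\sum_{\text{junctions }x\text{ of }I}\delta^i_x\Bigr).$$
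Summing over all children gives
$$\sum_J\nu(J)\le2C_0P.\tag{25}$$

**The oscillation of a child.** Each child $J$ has an adjacent piece $Q$ of the same parent, a leaf or a sibling, such that $J\cup Q$ does not have the color of $J$. Indeed, take the next piece, or the previous one if $J$ is last, and use the greedy choice in the scan. Let $x$ be the junction between $J$ and $Q$. We claim that
$$\operatorname{osc}(J)\le C\bigl(\nu(J)+\pi(Q)+L\delta^i_x\bigr),\tag{26}$$
where $\pi(Q)$ is $\nu(Q)$ for a sibling and the price of $Q$ for a leaf.

*Case 1: $J$ is blue.* Since $J\cup Q$ is not blue,
$$\operatorname{osc}(J)\le\operatorname{osc}(J\cup Q)\le\Theta\bigl(\alpha(J)+\alpha(Q)\bigr).$$
As $\alpha(J)=\nu(J)$, this proves (26) unless $Q=\{x,y\}$ is an $M$-edge leaf. Consider that situation.

- If $y\succeq_xz$ for some $z\in J$, then $\alpha(Q)\le\alpha(J)+L\delta^i_x$ by (2).
- Otherwise $r(J)\le2\kappa\rho(Q)$ by (10), and (22) gives $\operatorname{osc}(J)\le\beta(J)\le4\kappa\,\xi(x,\rho(Q))$.

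*Case 2: $J$ is red.* Since $J\cup Q$ is not red,
$$\operatorname{osc}(J)\le\alpha(J)\le\alpha(J\cup Q)\le\Theta\,\lambda(J\cup Q)\bigl(r(J)+r(Q)\bigr)\le\Theta\bigl(\beta(J)+\beta(Q)\bigr).$$
As $\beta(J)=\nu(J)$, this proves (26) unless $Q=\{x,y\}$ is an $M'$-edge leaf. Consider that situation.

- If $y\succeq_xz$ for some $z\in J$, then $r(Q)\le\kappa r(J)$ by (10), so $\operatorname{osc}(J)\le\Theta(1+\kappa)\beta(J)$.
- Otherwise (3) gives $\alpha(J)\le2\alpha(Q)+L\delta^i_x$.

This proves (26). Each piece and each junction serves at most two children. So (25) and (26) give $\sum_J\operatorname{osc}(J)\le CP$, and (24) gives $|F'|\le CP$. Summing over the cycles proves the lemma. ∎
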